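\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\zq}{{\zeta_q}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Algebraic Relations among Values of\\ $q$-Multiple Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove linear and algebraic independence theorems for the values and the
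derivatives of Zhao's $q$-multiple zeta functions at complex points, regarded as
functions of $q$. For arguments of real part greater than one, every algebraic
relation follows from the series $q$-shuffle product and the relations among the
values at integer points. The proof separates the terms of the defining series by the
$p$-adic size of their coefficients.

\section{Introduction and definitions}

For $0<q<1$ and $k\ge1$ write
$$[k]=\frac{1-q^k}{1-q},\qquad \psi_s(k)=\frac{q^{k(s-1)}}{[k]^s}.$$
The series $\sum_k\psi_s(k)$ is the $q$-zeta function of Kaneko, Kurokawa and
Wakayama \cite{KKW}. Zhao \cite{Zh} introduced its nested version
\begin{equation}\label{def}
\zq(s_1,\dots,s_d)=\sum_{0<k_1<\dots<k_d}\psi_{s_1}(k_1)\cdots\psi_{s_d}(k_d)
\end{equation}
and continued it to $\C^d$ as follows. Put $\wt(\bs)=s_1+\dots+s_d$.

\begin{thm}\label{thm:zhao} {\em (\cite[Thm.~2.4]{Zh})}
The meromorphic continuation of \eqref{def} is
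\begin{equation}\label{cont}
\zq(\bs)=(1-q)^{\wt(\bs)}\sum_{r_1,\dots,r_d\ge0}\ \prod_{j=1}^d
\binom{s_j+r_j-1}{r_j}\frac{q^{\lambda_j}}{1-q^{\lambda_j}},
\qquad \lambda_j=\sum_{i=j}^d(s_i+r_i-1).
\end{equation}
\end{thm}

We call $\bs$ \emph{regular} if no $\lambda_j$ can vanish, that is, if
$s_j+\dots+s_d\notin\Z_{\le d-j+1}$ for all $j$. Then $\zq$ is holomorphic at $\bs$
for all $q$ outside a discrete subset of $(0,1)$.

Zhao found two kinds of relations. The series $q$-shuffle relations hold for all
complex arguments, while those coming from Jackson integrals hold at positive
integers. The values at positive integers, the $q$-multiple zeta values ($q$-MZVs),
satisfy many further relations, such as the duality $\zq(1,2)=\zq(3)$ \cite{Br}; see
\cite{BK,HMW} for their structure. Zudilin \cite{Zu} asked about the independence of
$q$-zeta values at positive integers as functions of $q$, and Pupyrev \cite{Pu} proved
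results of this kind. For the classical multiple zeta functions, Matsumoto \cite{Ma}
asked whether the relations at integers persist at other points. Ikeda and Matsuoka
\cite{IM} studied relations that hold identically in $\bs$, and Hirose, Murahara and
Onozuka \cite{HMO} interpolated Ohno's relation by means of additional functions.

Here we ask which relations hold at \emph{individual} points, as identities in $q$.
We know of no earlier result on this question away from the integers.

A \emph{letter} is a pair $(s,a)\in\C\times\Z_{\ge0}$. It is \emph{integral} if
$s\in\Z$ and $a=0$. For a word $w=(s_1,a_1)\cdots(s_d,a_d)$ with $\bs$ regular put
$$\zq(w)=\partial_{s_1}^{a_1}\cdots\partial_{s_d}^{a_d}\,\zq(s_1,\dots,s_d).$$
Such a word is also called regular. It is \emph{admissible} if it is non-empty, its
last letter is not integral, and all its integral letters have $s\ge1$.

Fix a total order on the letters in which the non-integral letters precede the
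integral ones and $(1,0)$ is the largest. We read Lyndon words from right to left: $w$
is \emph{Lyndon} if its reversal is lexicographically smaller than all other rotations
of that reversal. The last letter of a Lyndon word is therefore its smallest letter.

Let $\cR$ be the ring generated by
$$\C,\qquad \Z[[q]],\qquad q^\lambda\ \text{and}\ (1-q)^\lambda\quad(\lambda\in\C),
\qquad \log q,\qquad \log(1-q).$$
Section~\ref{sec:series} places $\cR$ and all $\zq(w)$ in one field of formal series.
The ring $\cR$ contains $\C[q]$, all $q$-MZVs, and the $q$-expansions at infinity of all
modular and quasimodular forms on congruence subgroups.

\medskip
\noindent{\bf Main Theorem.} {\em
\begin{enumerate}
\item[\rm(i)] The functions $1$ and $\zq(w)$, where $w$ runs through all admissible
words, are linearly independent over $\cR$.
\item[\rm(ii)] The functions $\zq(w)$, where $w$ runs through all admissible Lyndon
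words, are algebraically independent over $\cR$.
\end{enumerate}}

\medskip
Neither condition on the integral letters can be dropped from (i), because
\begin{gather*}
\zq(2)\zq(s)=\zq(2,s)+\zq(s,2)+\zq(s+2)+(1-q)\zq(s+1),\\
\zq(0,s)=q\,\zq(s-1)-\zq(s).
\end{gather*}

In section~\ref{sec:shuffle} we deduce that, for $\Re(s_j)>1$, all relations are
generated by the series $q$-shuffle product and the relations among $q$-MZVs. In
section~\ref{sec:one} we treat depth one more fully, including the pole at $s=1$ and
derivatives in $q$. For example,
$$\zq(\tfrac12),\quad \zq(\tfrac32),\quad \zq(\sqrt2),\quad \zq(\tfrac12+i),\quad
\zeta_q'(0),\quad \zeta_q'(2),\quad \zeta_q''(2)$$
and all their $q$-derivatives are algebraically independent over the field generated
by $q$ and the $q$-MZVs.

These are statements about functions of $q$. They give numerical independence outside a
countable set of $q$, but they do not prove the irrationality of any value at a
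prescribed $q$. Nor do they determine the relations among the $q$-MZVs themselves.

One would like to isolate the $k$-th term of \eqref{def} by continuing
$(1-q^k)^{-s}$ around a branch point. This is not possible over $\C$, since the branch
points of all the terms lie on the unit circle. We use arithmetic instead. The
denominators of $(1-q^k)^{-s}$ and of $\log(1-q^k)$ appear sooner when $k$ is small,
and this distinguishes the first terms of the series from its tail. Recognizing a
binomial series by its denominators or its $p$-adic radius is an old idea, going back
to Eisenstein, Kronecker and Dwork (see \cite{DGS}). We combine it with the
Kolchin--Ostrowski theorem \cite{Ko} and Radford's theorem on Lyndon words \cite{Ra}.

\section{Series expansions of $\zq$}\label{sec:series}

Let $\cN$ be the ring of formal sums $\sum_{\lambda\in\C}c_\lambda q^\lambda$ that have
finitely many non-zero terms in each half-plane $\Re(\lambda)\le c$. Order $\C$ by real
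part and then by imaginary part. Every non-zero element of $\cN$ has a least exponent,
so $\cN$ is a domain. Let $\cF$ be its field of fractions, with the derivation
$D=q\,d/dq$. We write
$$\ell_k=\log(1-q^k)\in\cN\qquad(k\ge1),$$
and let $\ell$ be an indeterminate standing for $\log q$, with $D\ell=1$. Thus
$\cR\subset\cN[\ell]$.

\begin{lem}\label{lem:const}
The kernel of $D$ in $\cF$ is $\C$.
\end{lem}
\begin{proof}
Suppose $D(A/B)=0$ with $A,B\in\cN$ non-zero. The lowest terms in $B\,DA=A\,DB$ show
that $A$ and $B$ have the same least exponent. Choose $c\in\C$ so that this exponent
does not occur in $A-cB$. Since $D((A-cB)/B)=0$, we must have $A-cB=0$.
\end{proof}

An element $\sum P_\lambda(\ell)q^\lambda$ of $\cN[\ell]$ that converges absolutely on
$(0,1)$ is determined by its sum. Indeed, if the sum is zero and $\mu$ is the least real
part that occurs, then the exponential polynomial
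$\sum_{\Re(\lambda)=\mu}P_\lambda(u)e^{(\lambda-\mu)u}$ decays exponentially as
$u\to-\infty$, which is impossible. We identify such series, and their quotients, with
the functions they represent.

For a letter $\sigma=(s,a)$ put
\begin{equation}\label{letter}
\psi_\sigma(k)=\partial_s^a\psi_s(k)
=(1-q)^s\,q^{k(s-1)}\,(1-q^k)^{-s}\,(k\ell+\ell_1-\ell_k)^a .
\end{equation}
For any word $w=\sigma_1\cdots\sigma_d$ define the finite sums
$$H_{m,K}(w)=\sum_{m<k_1<\dots<k_d<K}\psi_{\sigma_1}(k_1)\cdots\psi_{\sigma_d}(k_d),
\qquad H_K=H_{0,K}.$$
Let $T_K(\bs)$ be the right side of \eqref{cont} with the extra factor
$q^{(K-1)\lambda_1}$ in each summand. For a regular word $w$, let $T_K(w)$ be the
corresponding derivative. Both $H_{m,K}$ and $T_K$ are $1$ on the empty word.

\begin{lem}\label{lem:split}
Every suffix of a regular word $w$ is regular, and
$$\zq(w)=\sum_{w=uv}H_K(u)\,T_K(v).$$
\end{lem}
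\begin{proof}
The first assertion is clear. If all $\Re(s_j)>1$, then binomial and geometric
expansion show that $T_K(\bs)$ is the part of \eqref{def} with $k_1\ge K$. Sorting the
terms of \eqref{def} by the number of indices less than $K$ gives the formula when all
$a_j=0$. Now continue analytically in $\bs$ and differentiate.
\end{proof}

Write $|\br|=r_1+\dots+r_d$.

\begin{lem}\label{lem:tail}
Let $v$ be a regular word with underlying point $\bs$, and fix $K\ge1$. There are a
non-zero integer combination $\Pi$ of finitely many monomials $q^\lambda$ and a
constant $c$ with the following property. The function
$\Pi\,(1-q)^{-\wt(\bs)}\,T_K(v)$ is a polynomial in $\ell$ and $\ell_1$ whose
coefficients are finite sums of series
$$\sum_{\br}\beta_\br(\bs)\,G_\br ,$$
where
\begin{itemize}
\item $r_1!\cdots r_d!\,\beta_\br$ is a polynomial over $\Z$ of degree at most $|\br|$;
\item $G_\br\in\cN$ has integer coefficients, and its exponents lie in
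$\Z+\sum_j\Z s_j$ and have real part at least $K|\br|-c$.
\end{itemize}
\end{lem}
\begin{proof}
Put $Y_j=q^{\lambda_j}/(1-q^{\lambda_j})$. The derivative of $Y_j$ with respect to
$\lambda_j$ is $\ell\,(Y_j+Y_j^2)$. Differentiate the series for $T_K(\bs)$ term by term.
Each resulting term is a product of $(1-q)^{\wt(\bs)}$, powers of $\ell$ and $\ell_1$, a
derivative $\beta_\br$ of the product of binomial coefficients, and
$$q^{(K-1)\lambda_1}\,Y_1\cdots Y_d\cdot
(\text{an integer polynomial in $Y_1,\dots,Y_d$ of bounded degree}).$$
Only finitely many of the possible values $\lambda$ of the $\lambda_j$ have
$\Re(\lambda)\le0$, and none of them is $0$. Let $\Pi$ be a sufficiently high power of
the product of these $1-q^\lambda$. Expand the other $Y_j$ as geometric series. Since
$\lambda_1-|\br|$ is constant, the factor $q^{(K-1)\lambda_1}Y_1$ gives the bound on
the exponents.
\end{proof}

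The series just obtained converge absolutely on $(0,1)$, because $\beta_\br$ has
polynomial growth in $\br$. Taking $K=1$, we see that $\zq(w)\in\cF[\ell]$.

\section{Denominators of $q$-series}\label{sec:den}

Throughout this section fix two finite sets $E,\Gamma\subset\C$. We assume that
$0\in\Gamma$ and that the elements of $\Gamma$ are distinct modulo $\Z$. Let $S$ be the
set of primes dividing the denominator of a rational number of the form
$\gamma-\gamma'$ with $\gamma,\gamma'\in\Gamma$. For each $p\in S$ choose an extension
$|\cdot|_p$ of the $p$-adic absolute value to $\C$. Choose $C\ge2$ such that
$$C\ge p\,\max(1,|s|_p)\qquad(p\in S,\ s\in E).$$
These choices do not depend on the integer $K\ge2$ that follows.

Let $\cB_K$ consist of the series $f=\sum c_\lambda q^\lambda\in\cN$ for which there are
a finitely generated subgroup $G\subset\C$, a finitely generated subring
$\Lambda\subset\C$ and a constant $c$ such that every exponent $\lambda$ of $f$ lies in
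$G$, the integer $m=\lfloor(\Re(\lambda)+c)/K\rfloor$ is non-negative, and
\begin{equation}\label{B}
m!\,c_\lambda\in\Lambda,\qquad |c_\lambda|_p\le C^m\quad(p\in S).
\end{equation}

\begin{lem}\label{lem:ring}
The set $\cB_K$ is a ring stable under $D$. It contains $\C$, $\Z[[q]]$ and all
$q^\lambda$. Let $\LL_K\subset\cF$ be its field of fractions. If $v$ is a regular word
whose underlying point $\bs$ has all coordinates in $E$, then
$$T_K(v)\in(1-q)^{\wt(\bs)}\,\LL_K[\ell,\ell_1].$$
\end{lem}
\begin{proof}
The conditions \eqref{B} remain true when $c$ is increased, and a constant factor in the
second condition can be absorbed in this way. Closure under sums and products follows
from the ultrametric inequality and from $m_1!\,m_2!\mid(m_1+m_2)!$. The operator $D$
multiplies $c_\lambda$ by $\lambda\in G$. The group $G$ lies in a finitely generated
ring and is bounded for each $|\cdot|_p$, so $D$ preserves $\cB_K$. The stated
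inclusions are clear.

In a series $\sum\beta_\br(\bs)G_\br$ of Lemma~\ref{lem:tail}, only those $\br$ with
$|\br|\le m$ contribute to the coefficient of $q^\lambda$. For them
$m!\,\beta_\br(\bs)\in\Z[s_1,\dots,s_d]$, and $|\beta_\br(\bs)|_p\le C^m$ because
$|1/r!|_p\le p^r$. So the series lies in $\cB_K$, and so does $\Pi$.
\end{proof}

We next show that the individual terms with $k<K$ are too badly behaved to lie in
$\LL_K$. For $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_{K-1})\in\Gamma^{K-1}$ put
$$\rho^{\boldsymbol\gamma}=\prod_{k<K}(1-q^k)^{-\gamma_k}.$$

\begin{lem}\label{lem:notin}
\begin{enumerate}
\item[\rm(a)] No non-trivial $\C$-linear combination of $\ell_1,\dots,\ell_{K-1}$ lies
in $\LL_K$.
\item[\rm(b)] Suppose $n<K$ and $C^n<2^K$. If
$\rho^{\boldsymbol\gamma}/\rho^{\boldsymbol\gamma'}\in\LL_K$, then $\gamma_k=\gamma'_k$
for all $k\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
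Let $h=\sum h_iq^i$ be an ordinary power series lying in $\LL_K$. Write $Bh=A$ with
$A,B\in\cB_K$ and $B\ne0$. Keep only the exponents in one coset of $\Z$ that meets the
support of $B$, and multiply by a monomial. We may then assume that $A$ and $B$ are
ordinary power series in $\cB_K$ with $B(0)\ne0$.

Choose a finitely generated ring $\Lambda$ and a constant $c$ that serve for both $A$
and $B$, with $1/B(0)\in\Lambda$. Solving for the $h_i$ recursively gives
$h_i\in\Lambda[1/m!]$ with $m=\lfloor(i+c)/K\rfloor$. If $i=pk_0$ with $k_0<K$ and
$p>c$, then $m<p$. Hence
\begin{equation}\label{pint}
h_{pk_0}\in\Lambda_p:=\Lambda[1/(p-1)!]\qquad
\text{for all $k_0<K$ and all large primes $p$.}
\end{equation}
We are free to enlarge $\Lambda$ by finitely many numbers.

We also use the following fact \cite[Prop.~5.23]{AM}. For any subring
$\Lambda'\subset\Lambda$ there is a non-zero $g\in\Lambda'$ such that every homomorphism
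$\Lambda'\to\Fpbar$ not killing $g$ extends to $\Lambda$. It then extends to
$\Lambda_p$ as well. Taking $\Lambda'=\Z$ shows that $1/p\notin\Lambda_p$ for large $p$.

(a) Let $h=\sum c_k\ell_k$, and let $k_0$ be the least index with $c_{k_0}\ne0$. For a
prime $p>K$, an index $k<K$ divides $pk_0$ only if it divides $k_0$. Thus
$h_{pk_0}=-c_{k_0}/p$. After adjoining $1/c_{k_0}$ to $\Lambda$, this contradicts
\eqref{pint}.

(b) Let $h=\rho^{\boldsymbol\gamma}/\rho^{\boldsymbol\gamma'}$ and
$\delta_k=\gamma_k-\gamma_k'$. Suppose the least index $k_0$ with $\delta_{k_0}\ne0$
satisfies $k_0\le n$. Then $\delta=\delta_{k_0}$ is not an integer, and
$$h=\prod_{k_0\le k<K}(1-q^k)^{-\delta_k}=1+\delta q^{k_0}+\cdots.$$

First suppose $\delta$ is irrational, and adjoin all $\delta_k$ to $\Lambda$. We have
$$h_{pk_0}=\sum_{\sum kr_k=pk_0}\ \prod_{k_0\le k<K}\binom{\delta_k+r_k-1}{r_k}.$$
Every summand has all $r_k<p$, and so lies in $\Lambda_p$, except the one with
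$r_{k_0}=p$. By \eqref{pint},
$$\delta(\delta+1)\cdots(\delta+p-1)\in p\Lambda_p$$
for all large $p$. So every homomorphism $\Lambda\to\Fpbar$ sends $\delta$ into $\Fp$.
Apply the fact above with $\Lambda'=\Z[\delta]$. If $\delta$ is transcendental, then for
large $p$ we can send it to all but finitely many elements of $\Fpbar$, a contradiction.
If $\delta$ is algebraic, then for large $p$ we can send it to any root of its minimal
polynomial modulo $p$. That polynomial therefore splits completely modulo almost all
primes. By Kronecker's theorem, a special case of Chebotarev's, it has degree one. This
is again a contradiction.

Now suppose $\delta$ is rational. Choose $p\in S$ with $|\delta|_p\ge p$, and work over
the completion of $\C$ for $|\cdot|_p$. By \eqref{B}, the series $A$ and $B$ converge for
$|q|_p<R:=C^{-1/K}$, so $h$ is meromorphic on this disc. Its logarithmic derivative
$$\frac{h'}{h}=\sum_k\frac{k\,\delta_k\,q^{k-1}}{1-q^k}$$
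is analytic there. By Weierstrass preparation on smaller closed discs, $h$ is analytic
and has no zeros. Since $h(0)=1$, its Newton polygon gives $|h_i|_pR^i\le1$ for all $i$.
For $i=k_0$ we obtain $2\le p\le C^{k_0/K}\le C^{n/K}<2$, which is absurd.
\end{proof}

By a \emph{term} we mean an expression
$$c\,\rho^{\boldsymbol\gamma}\prod_{k<K}\ell_k^{\,b_k},\qquad
c\in\LL_K(\ell),\quad \boldsymbol\gamma\in\Gamma^{K-1},\quad b_k\in\Z_{\ge0}.$$
Its \emph{type} at $k$ is $(\gamma_k,b_k)$. We say that the term \emph{marks} an index
$k\ge2$ if its type at $k$ is not $(0,0)$.

\begin{prop}\label{prop:sep}
Suppose $n<K$ and $C^n<2^K$. If a finite sum of terms is zero, then so is the subsum of
those terms that have prescribed types at $k=2,\dots,n$.
\end{prop}
\begin{proof}
Clearing denominators and comparing powers of $\ell$, we may assume that all $c$ lie in
$\LL=\LL_K$. This is a differential subfield of $\cF$ containing $\C(q)$. It contains
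each $D\ell_k$ and each $D\rho^{\boldsymbol\gamma}/\rho^{\boldsymbol\gamma}$, and by
Lemma~\ref{lem:const} both fields have the constants $\C$.

Ostrowski's theorem \cite{Ko} states that, in this situation, elements with derivatives
in $\LL$ are algebraically independent over $\LL$ unless a non-trivial constant linear
combination of them lies in $\LL$. By Lemma~\ref{lem:notin}(a), the field
$\LL'=\LL(\ell_1,\dots,\ell_{K-1})$ is thus a rational function field over $\LL$.

An element $\rho\in\LL'{}^\times$ with $D\rho/\rho\in\LL$ lies in $\LL$. Indeed, the
translations $\ell_k\mapsto\ell_k+c_k$ with $c_k\in\C$ commute with $D$, so they
multiply $\rho$ by constants. The divisor of $\rho$ on affine space is then invariant
under all these translations, and so it is zero.

Now choose one $\rho_i$ among the $\rho^{\boldsymbol\gamma}$ in each of their classes
modulo $\LL^\times$. By the last paragraph the $\rho_i$ are also distinct modulo
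$\LL'{}^\times$. We claim that they are linearly independent over $\LL'$. Otherwise take
a shortest relation $\sum B_i\rho_i=0$, divide it by $B_1\rho_1$, and apply $D$. The
result is a shorter relation, so each $B_i\rho_i/B_1\rho_1$ is constant. This puts
$\rho_2/\rho_1$ in $\LL'$, a contradiction.

Hence the products $\rho_i\prod\ell_k^{b_k}$ are linearly independent over $\LL$, and the
terms belonging to each such product have sum zero. By Lemma~\ref{lem:notin}(b) these
terms all have the same types at $k\le n$. The subsum in the proposition is a union of
such groups.
\end{proof}

\section{Finite $q$-harmonic sums}

From \eqref{letter} and $q^k+(1-q)[k]=1$ we get
$\psi_\sigma\psi_{\sigma'}=\psi_{\sigma\diamond\sigma'}$, where $\psi$ is extended
linearly and
$$(s,a)\diamond(s',a')=(s+s',a+a')+(1-q)\,(s+s'-1,a+a').$$
The series $q$-shuffle product of \cite[\S5]{Zh} therefore extends to our words. The
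empty word is its unit, and
$$u\sigma*v\sigma'=(u*v\sigma')\sigma+(u\sigma*v)\sigma'+(u*v)(\sigma\diamond\sigma').$$
This is a quasi-shuffle product in the sense of Hoffman \cite{Ho}. It is commutative and
associative, it equals the ordinary shuffle product plus shorter words, and
\begin{equation}\label{finite}
H_K(u)H_K(v)=H_K(u*v).
\end{equation}

We write a positive integer $n$ for the integral letter $(n,0)$. Note that
$\psi_n(k)=\varphi_n(q^k)$, where $\varphi_n(x)=(1-q)^nx^{n-1}/(1-x)^n$. The next lemma
is a difference analog of the linear independence of Chen's iterated integrals, and the
argument is the usual one.

\begin{lem}\label{lem:chen}
Fix $m\ge0$. Suppose that
$$\sum_uR_u(q^k)\,H_{m,k}(u)=0\qquad\text{for all large $k$,}$$
where $u$ runs through finitely many words in positive integers and
$R_u\in\Q(q)(x)$. Then all $R_u$ are zero.
\end{lem}
\begin{proof}
Take a non-trivial relation in which the maximal length $d$ of a word is minimal and,
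subject to that, the number of words of length $d$ is minimal. Clearly $d\ge1$. Normalize
so that $R_{u_0}=1$ for one word $u_0=u_1n_0$ of length $d$.

Replace $k$ by $k+1$, use
$H_{m,k+1}(un)=H_{m,k}(un)+\varphi_n(q^k)H_{m,k}(u)$, and subtract the original
relation. We get a relation with the coefficients
$$R_u(qx)-R_u(x)+\sum_nR_{un}(qx)\,\varphi_n(x).$$
It involves no new word of length $d$ and does not involve $u_0$, so it is trivial. For
words $u$ of length $d$ this says that $R_u\in\Q(q)$. For $u=u_1$ it then says that
$$R_{u_1}(x)-R_{u_1}(qx)=\sum_nR_{u_1n}\,\varphi_n(x).$$
The right side has exactly one pole in the set $q^\Z$, namely $x=1$. The left side has
either no pole there or at least two, as one sees from the two extreme poles of
$R_{u_1}$ in $q^\Z$. This is a contradiction.
\end{proof}

Put $y(k)=q^k/[k]$, so that $\psi_{s+n}(k)=\psi_s(k)\,y(k)^n$ for $n\in\Z$.

\begin{cor}\label{cor:chen}
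Fix $r\ge1$ and put $k_0=0$. Consider the functions
$$(k_1,\dots,k_r)\longmapsto\prod_{i=1}^rH_{k_{i-1},k_i}(u_i)\,y(k_i)^{n_i}
\qquad(2\le k_1<\dots<k_r),$$
where the $u_i$ are possibly empty words in positive integers and $n_i\in\Z$. They are
linearly independent over every field containing $\Q(q)$.
\end{cor}
\begin{proof}
Their values lie in $\Q(q)$, so it is enough to work over $\Q(q)$. Fix
$k_1,\dots,k_{r-1}$. The powers of $(1-q)x/(1-x)$ are linearly independent, so by
Lemma~\ref{lem:chen} with $m=k_{r-1}$ the coefficient of each pair $(u_r,n_r)$ in a
relation is zero. Now use induction on $r$.
\end{proof}

\section{Proof of Main Theorem}

Let $\nu(w)$ be the number of non-integral letters in $w$. For a monomial
$X_{w_1}\cdots X_{w_m}$ in variables indexed by words, put $\nu=\sum_i\nu(w_i)$. Given a
polynomial $P$ over $\cR$ in these variables, let $P^*=\sum_wc_ww$ be the combination of
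words obtained by replacing $X_w$ by $w$ and products by $*$.

\begin{prop}\label{prop:top}
Let $P$ be a non-constant polynomial over $\cR$ in variables indexed by admissible
words, and suppose that $P$ vanishes at $X_w=\zq(w)$. Let $r\ge1$ be the largest value of
$\nu$ on its monomials. Then $c_w=0$ for every word $w$ with $\nu(w)=r$.
\end{prop}
\begin{proof}
\emph{The shape of the words.} Merging two integral letters gives integral letters.
Merging an integral letter with a non-integral one gives non-integral letters. Merging
two non-integral letters lowers $\nu$. So all words of $P^*$ have $\nu\le r$, and those
with $\nu=r$ arise without merging two non-integral letters. By admissibility they have
the form
\begin{equation}\label{shape}
w=u_1\,(s_1,a_1)\,u_2\,(s_2,a_2)\cdots u_r\,(s_r,a_r),
\end{equation}
where the $(s_i,a_i)$ are non-integral and the $u_i$ are words in positive integers.

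Suppose some such word has $c_w\ne0$. Among these choose one, $w_0$, for which
$a_1+\dots+a_r$ is largest.

\emph{Expansion into terms.} Substitute Lemma~\ref{lem:split} into the relation and use
\eqref{finite}. For every $K$ we get
\begin{equation}\label{rel}
\sum_wc_wH_K(w)+U_K=0,
\end{equation}
where $U_K$ is a combination over $\cR$ of products $\prod_jH_K(u'_j)T_K(v'_j)$. In each
of them the words $u'_jv'_j$ are the factors of a monomial of $P$, and at least one
$v'_j$ is non-empty. This $v'_j$ ends in a non-integral letter. So the words $u'_j$
together contain at most $r-1$ non-integral letters.

Let $E$ be the set of the numbers $s$ occurring in the variables of $P$. Expand
\eqref{rel} by \eqref{letter} and Lemma~\ref{lem:ring}, multiplying out the powers of
$k\ell+\ell_1-\ell_k$. For $k\ge2$ the exponent of $1-q^k$ in a summand is, up to sign and
modulo $\Z$, a sum of a bounded number of elements of $E$. For $k=1$ it may also involve
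the finitely many exponents occurring in the coefficients of $P$. Only finitely many
classes modulo $\Z$ arise, independently of $K$. Let $\Gamma$ be a set of
representatives for them, with $0$ representing $\Z$.

Integer powers of $1-q^k$ lie in $\LL_K$. So the left side of \eqref{rel} is now a finite
sum of terms in the sense of section~\ref{sec:den}. A term can mark an index $k\ge2$ only
if a non-integral letter was assigned to that index in one of the finite sums.

\emph{Separation.} Let $\gamma_i\in\Gamma$ represent the number $s_i$ of $w_0$, and let
$b_i$ be the number $a_i$ of $w_0$. Then $(\gamma_i,b_i)\ne(0,0)$. Fix any
$2\le k_1<\dots<k_r$, put $n=k_r$, and take $K>n$ with $C^n<2^K$. Apply
Proposition~\ref{prop:sep} to the terms that have type $(\gamma_i,b_i)$ at $k_i$ and type
$(0,0)$ at all other $k\in[2,n]$.

These terms mark $r$ indices. None of them comes from $U_K$, or from a word with
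$\nu<r$. A word \eqref{shape} contributes only when its $i$-th non-integral letter is
assigned to $k_i$, with $s_i=\gamma_i+n_i$ for some $n_i\in\Z$ and with $a_i\ge b_i$. The
choice of $w_0$ then forces $a_i=b_i$ for all $i$. Since the word ends at the index
$k_r$, the subsum is
$$\prod_{i=1}^r\psi_{\gamma_i}(k_i)\,(-\ell_{k_i})^{b_i}\cdot
\sum_wc_w\prod_{i=1}^rH_{k_{i-1},k_i}(u_i)\,y(k_i)^{n_i},$$
where $k_0=0$ and $w$ runs through the words \eqref{shape} with
$s_i\equiv\gamma_i\pmod\Z$ and $a_i=b_i$.

This subsum is zero, and its first factor is not. So the sum over $w$ vanishes for all
$2\le k_1<\dots<k_r$. The data $(u_i,n_i)_{i\le r}$ determine $w$. By
Corollary~\ref{cor:chen} all these $c_w$ are zero, including $c_{w_0}$. This
contradiction proves the proposition.
\end{proof}

We can now prove the Main Theorem. If $P$ is non-constant and of degree one, then $P^*$
has the same coefficients as $P$. Proposition~\ref{prop:top} shows that $P$ cannot
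vanish, which gives (i).

For (ii), let $P$ be a non-constant polynomial in variables indexed by admissible Lyndon
words, and let $r$ be as in the proposition. Among the monomials of $P$ with $\nu=r$,
keep those of the largest total length $d$, and call their sum $P_0$. The words of $P^*$
with $\nu=r$ and length $d$ come only from $P_0$, and without any merging. Their sum is
therefore $P_0$ evaluated with the ordinary shuffle product. By Radford's theorem
\cite{Ra}, the Lyndon words freely generate the shuffle algebra in characteristic zero.
So this sum is not zero, and Proposition~\ref{prop:top} shows that $P$ does not vanish at
the $\zq(w)$. \qed

\section{Series $q$-shuffle relations}\label{sec:shuffle}

Consider the letters $(s,a)$ with $\Re(s)>1$, together with the letter $(1,0)$. Let $\fH$
be the $\C(q)$-span of the words in these letters that do not end in $(1,0)$, including
the empty word. It is closed under $*$. Its words are regular and their defining series
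converge, so letting $K\to\infty$ in \eqref{finite} shows that $\zq$ is an algebra
homomorphism on $\fH$.

Let $\fH_\Z\subset\fH$ be the span of the words with only integral letters. Its image
$\mathcal Z_q$ is the $\C(q)$-algebra spanned by the $q$-MZVs.

\begin{thm}\label{thm:all}
The kernel of $\zq$ on $\fH$ is the ideal generated by its kernel on $\fH_\Z$. The image
$\zq(\fH)$ is the polynomial ring over $\mathcal Z_q$ on the $\zq(w)$, where $w$ runs
through the Lyndon words in $\fH$ that contain a non-integral letter.
\end{thm}
\begin{proof}
Since $(1,0)$ is the largest letter, Radford's theorem shows that $\fH$ with the ordinary
shuffle product is freely generated by the Lyndon words other than the one-letter word
$(1,0)$. In the same way, $\fH_\Z$ is freely generated by those among them that have only
integral letters. By induction on length, both statements also hold for $*$. So $\fH$ is
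the polynomial ring over $\fH_\Z$ on the remaining Lyndon words.

Each of these contains a non-integral letter, hence ends in one, and so is admissible.
The $q$-MZVs lie in $\Z[[q]]$, so $\mathcal Z_q$ lies in the field of fractions of $\cR$.
By part (ii) of the Main Theorem, a polynomial over $\fH_\Z$ in the remaining Lyndon
words is killed by $\zq$ if and only if each of its coefficients is.
\end{proof}

In this sense, for finite polynomial relations, the $q$-analog of Matsumoto's question
has a sharp answer. The relations that go beyond the series $q$-shuffle product all
originate at integer points.

\begin{cor}
For all $q\in(0,1)$ outside a countable set, the numbers $\zq(w)$, where $w$ runs through
the admissible Lyndon words with algebraic $s_j$, are algebraically independent over the
field generated by $\overline{\Q}$, $q$, $\log q$ and the $q$-MZVs.
\end{cor}
\begin{proof}
There are countably many polynomials whose coefficients are polynomials over
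$\overline{\Q}$ in $q$, $\log q$ and the $q$-MZVs. If the coefficients of such a
polynomial are not all zero as functions, then by the Main Theorem its value at the
$\zq(w)$ is a non-zero meromorphic function on $(0,1)$. It has countably many zeros and
poles.
\end{proof}

\section{Laurent coefficients of $\zq(s)$}\label{sec:one}

In depth one we can allow every point $s$, and also derivatives in $q$. For any letter
$(s,a)$, let $Z_{s,a}$ be $a!$ times the coefficient of $\varepsilon^a$ in the Laurent
expansion of $\zq(s+\varepsilon)$. The $Z_{1,a}$ are $q$-analogs of the Stieltjes
constants, up to sign.

\begin{thm}
The functions $D^jZ_{s,a}$, where $j\ge0$ and $(s,a)$ runs through all non-integral
letters, are algebraically independent over $\cR$.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:split} and \ref{lem:ring} give
$$Z_{s,a}=\sum_{k<K}\psi_{(s,a)}(k)+T,\qquad T\in(1-q)^s\,\LL_K(\ell)[\ell_1].$$
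This remains true for $s\in\Z_{\le1}$. In that case one summand of $T_K(s+\varepsilon)$
has $\lambda_1=\varepsilon$, and its Laurent coefficients lie in
$\C(q)[\ell,\ell^{-1},\ell_1]$. The other summands are treated as before. The space
containing $T$ is stable under $D$.

Suppose there is a relation of degree $r\ge1$. Write its homogeneous part of degree $r$
as $\sum c(v_1,\dots,v_r)X_{v_1}\cdots X_{v_r}$, where $v_i=(s_i,a_i,j_i)$ and $c$ is
symmetric. Choose a tuple with $c\ne0$ for which $a_1+\dots+a_r$ is largest. Let
$(\gamma_i,b_i)$ be the type of its $i$-th letter, with $\Gamma$ chosen as in
Proposition~\ref{prop:top}.

The coefficient of $\ell_k^a$ in $D^j\psi_{(s,a)}(k)$ is $(-1)^aD^j\psi_s(k)$ for
$k\ge2$. To mark $r$ indices, all $r$ factors of a monomial must come from the finite
sums, at distinct indices. Proposition~\ref{prop:sep} therefore gives
\begin{equation}\label{depthone}
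\sum c(v_1,\dots,v_r)\prod_{i=1}^rD^{j_i}\psi_{s_i}(k_i)=0\qquad(2\le k_1<\dots<k_r),
\end{equation}
where the sum is over the tuples with $s_i\equiv\gamma_i\pmod\Z$ and $a_i=b_i$.

Fix $\gamma\in\Gamma$, and put $\phi_s(x)=x^{s-1}(1-x)^{-s}$ and $\theta=x\,d/dx$. For
$n\in\Z$ we have
$$D^j\psi_{\gamma+n}(k)=\psi_\gamma(k)\,Q_{n,j}(k,q^k).$$
Here $Q_{n,j}(t,x)\in\C(q)(x)[t]$ has degree at most $j$ in $t$, and its coefficient of
$t^j$ is $(1-q)^n\,\theta^j\phi_{\gamma+n}/\phi_\gamma$.

The functions $\phi_{\gamma+n}$ are linearly independent over $\C$, and $\theta^j$ is
injective on their span. Indeed, the kernel of $\theta^j$ consists of polynomials in
$\log x$. A non-zero element of the span is branched at $x=1$ if $\gamma\ne0$, and is a
rational function vanishing at infinity if $\gamma=0$. It follows that the $Q_{n,j}$ are
linearly independent over $\C(q)$.

A non-zero $Q\in\C(q)(x)[t]$ has $Q(k,q^k)\ne0$ for all large $k$. To see this, clear
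denominators. The terms with the lowest power of $x$ have a non-zero sum for large $k$,
and the remaining terms have larger order in $q$.

So the sequences $Q_{n,j}(k,q^k)$ are linearly independent on every set $\{k\ge k'\}$,
over $\C(q)$ and hence over any larger field. Apply this in \eqref{depthone} to
$k_r,k_{r-1},\dots,k_1$ in turn. All coefficients $c$ in that sum vanish, contrary to the
choice of the tuple.
\end{proof}

\end{document}
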